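\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Nonabelianization and the weight filtration}
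\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The character variety $M$ of a punctured Riemann surface for the group $GL(m,\C)$ carries two filtrations on its cohomology. As an affine variety it has a weight filtration $\sW$, and as a moduli space of Higgs bundles, fibred by the Jacobians of spectral curves, it has a perverse filtration $\sP$. Hitchin and Schaposnik \cite{HS} discovered that the same spectral curves govern the real form $SL(m,\K)=SU^*(2m)$, with rank $2$ bundles in place of line bundles. One would like to use this to find the topology of the space of flat quaternionic connections. Their description covers only the smooth curves, however. The fibres have since been studied for other real forms \cite{HM},\cite{Fr}, but we know of no calculation of the cohomology for arbitrary $m$ beyond the connectedness theorem of \cite{GO}.

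The case $m=1$ suggests an answer. The spaces $(\C^*)^{2g}$ and $(\K^*)^{2g}$ have the same cohomology ring, a generator of degree $1$ and weight $2$ becoming one of degree $3$. We shall prove that in every rank {\it passing to the quaternions adds the weight to the degree}. Fix generic positive eigenvalues for the holonomy around the puncture, and let $M_\K$ be the manifold obtained by solving the equations of $M$ over $\K$, one eigenvalue being left free. Theorem \ref{main} gives an isomorphism of rings $H^*(M_\K)\cong H^*(M)$ under which
$$H^n(M_\K)\cong\bigoplus_{j+2k=n}\Gr^{\sW}_{2k}H^j(M).$$
It also gives a topological definition of the weight filtration. A circle acts on $M_\K$ with fixed point set $M$, so equivariant classes restrict to polynomials in $H^*(M)[u]$. Then $\sW_{2k}$ consists of the coefficients of $u^k$ in those restrictions which have degree at most $k$ in $u$.

The rank $2$ spectral data detect the perverse filtration in the same way. This leads to the cohomology of the character variety $N$ for $SL(m,\K)$ with a generic conjugacy class at the puncture. We show in Theorem \ref{betti} that it is generated by tautological classes, and that its Poincar\'e polynomial is
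$$P_t(N)=\frac{(1+t^2)^m\,\sH(t^2,t)-\sH(1,t)\sum_J t^{2c_J}}{(1-t^2)(1-t^4)}.$$
Here $\sH(q,t)$ is the mixed Hodge polynomial of $M$, and the $c_J$ are explicit integers indexed by the subsets of $\{1,\dots,m\}$. For $m=1$ this is the Atiyah-Bott formula for rank $2$ parabolic bundles.

On the way we obtain a short new proof of the equality $\sP_k=\sW_{2k}$ for $M$. This equality, conjectured for closed surfaces in \cite{dCHM}, is not itself new: see \cite{MS},\cite{HMMS},\cite{MSY}, the second of which includes parabolic bundles, and \cite{Su} for other groups. We use none of those proofs. We do use the generators of \cite{Mar},\cite{LL}, the method of \cite{Sh} for finding their weights, the support theorem of \cite{MY},\cite{MiS}, and Mellit's work \cite{Me}, whose cell decomposition we adapt to noncommuting variables. Noncommutative charts for local systems appear in \cite{GK}. The doubling of degrees between complex and quaternionic flag manifolds is classical, and is developed for affine Grassmannians in \cite{CMNO}; it is the case where weight equals degree. The use of leading coefficients in $u$ comes from the conjugation spaces of \cite{HHP}.

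\section{Character varieties over the quaternions}
Let $\Sigma$ be a compact Riemann surface of genus $g>0$ with a marked point $o$. Cohomology will have complex coefficients, and matrices act on the left of the right vector space $\K^m$. Fix distinct positive numbers $\lambda_1,\dots,\lambda_m$ with product $1$, such that no non-empty proper subset has product $1$. Put
$$\Lambda_\mu=\diag(\mu\lambda_1,\lambda_2,\dots,\lambda_m),\qquad h=m^2(g-1)+\tfrac12 m(m-1)+1.$$
Let $X_\C$ and $X_\K$ be the sets of solutions of
\begin{equation}
[A_1,B_1]\cdots[A_g,B_g]=\Lambda_\mu
\label{rel}
\end{equation}
in invertible matrices $A_i,B_i$ and a non-zero scalar $\mu$, over $\C$ and $\K$ respectively. Taking determinants, $\mu=1$ in the first case and $\vert\mu\vert=1$ in the second. The group $D$ of invertible diagonal matrices with first entry $1$ acts by conjugation. We shall deal with three spaces:

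\begin{itemize}
\item
$M=X_\C/D$ is the usual character variety for $GL(m,\C)$, with mixed Hodge polynomial $\sH(q,t)=\sum\dim\Gr^{\sW}_{2k}H^j(M)\,q^kt^j$.
\item
$M_\K=X_\K/D$. The circle $T\subset\C^*\subset\K^*$ acts on it by conjugating all entries.
\item
$N$ is the space of conjugacy classes of representations of $\pi_1(\Sigma\setminus o)$ in $GL(m,\K)$ with holonomy around $o$ conjugate to $\diag(\lambda_je^{2\pi i\sigma_j})$. Here $0<\sigma_j<1/2$ and no sum $\sum\pm\sigma_j$ is an integer. Such conjugacy classes fill an open dense subset of $SL(m,\K)$. Using $SL(m,\K)$ instead of $GL(m,\K)$ only removes a factor $\R^{2g}$ from $N$.
\end{itemize}

\begin{prp}\label{manifold}
The map $X_\K\rightarrow M_\K$ is a principal $D$-bundle over an orientable manifold of real dimension $8h$. The fixed point set of $T$ is $M$, which is smooth of complex dimension $2h$.
\end{prp}
\begin{prf}
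Take $x\in X_\K$. An invariant subspace is preserved by $\Lambda_\mu$, so it is a coordinate subspace. On it $\Lambda_\mu$ is a product of commutators and has real determinant $1$. By the choice of the $\lambda_j$, $x$ is therefore irreducible. Its commutant is then a division algebra of diagonal matrices, so {\it an element of the commutant is determined by its first entry}. In particular $D$ acts freely.

Draw an arrow from $a$ to $b$ if some matrix of $x$ has non-zero $(a,b)$ entry. By irreducibility any two indices are joined by a directed path. If $x_n\rightarrow x$ and $d_nx_nd_n^{-1}$ converges, then the ratio $\vert d_{n,a}\vert/\vert d_{n,b}\vert$ is bounded for each arrow, and so for all $a,b$. Hence the action is proper.

The derivative of the left side of (\ref{rel}) has as image the annihilator of the commutant under ${\rm Re}\tr$ \cite{Go}, and varying $\mu$ supplies the first diagonal entry. So (\ref{rel}) is cut out transversally, and $X_\K$ is orientable. Since $D$ is connected, so is $M_\K$, and its dimension is four times $(2g-1)m^2+1-(m-1)=2h$. The same argument applies over $\C$.

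If the class of $x$ is fixed by $T$, the commutant contains an element $I$ with first entry $i$. Then $I^2=-1$, and after conjugating by $D$ every entry of $I$ is $i$, so that $x$ is complex. If $d\in D$ takes a complex point $x$ to another complex point, then $d^{-1}id$ commutes with $x$. It therefore equals $i$, and $d$ is complex.
\end{prf}

\section{Tautological classes}\label{taut}
Let $\Sigma^\circ$ be the complement of a disc around $o$. The action of $D$ on $\C^m$ defines a universal flat bundle on $M\times\Sigma^\circ$. Along the boundary it is a sum of line bundles $L_j$ on $M$ with holonomy $\lambda_j$, and $L_1$ is trivial. The paths $\lambda_j^s$, $0\le s\le 1$, extend it to a topological bundle $\mathbb W$ on $M\times\Sigma$. If $w_1,\dots,w_m$ are its Chern roots, the tautological classes are
\begin{equation}
e_j=c_1(L_j),\qquad \int_\gamma\sum_a w_a^k\quad(k\ge1),\qquad \int_\Sigma\sum_a w_a^k\quad (k\ge2),
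\label{gens}
\end{equation}
where $\gamma$ runs through a basis of $H_1(\Sigma)$. We call $k$ the level, and give $e_j$ level $1$. We need three known results.

\begin{itemize}
\item
By \cite{Si},\cite{BB}, $M$ is diffeomorphic to the moduli space of Higgs bundles $(W,\phi)$ of rank $m$ and degree $0$, where $\phi\in H^0(\Sigma,\End W\otimes K(o))$ has a residue with eigenvalues $\nu_j$. Here $\nu_j$ is $\log\lambda_j$ times a fixed imaginary constant. The two structures live on the same $C^\infty$ bundle, so $\mathbb W$ is the universal Higgs bundle and the $L_j$ are the eigenspaces of the residue.
\item
The classes (\ref{gens}) generate $H^*(M)$. This is the parabolic version of Markman's theorem: it is proved in \cite{LL} that they generate the pure cohomology of the Higgs moduli space, and that for a simple pole and full flags all the cohomology is pure.
\item
The mixed Hodge structure of the affine variety $M$ is of Hodge-Tate type \cite{Me}. If $\sF$ is the Hodge filtration, the ring $H^*(M)$ is thus bigraded by $H^{j,k}=\sF^k\cap\sW_{2k}H^j(M)$. By the curious hard Lefschetz theorem of the same paper, $\dim H^{*,k}=\dim H^{*,2h-k}$.
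\end{itemize}

The degree of $W$ is immaterial, since elementary modifications along $L_1$ identify the moduli spaces of degrees $0$ and $d$. They add $dke_1^{k-1}[o]$ to $\sum w_a^k$. As $e_1=0$,
\begin{equation}
\sum w_a\ \mbox{changes by}\ d[o],\qquad \sum w_a^k\ \mbox{is unchanged for}\ k\ge2.
\label{hecke}
\end{equation}

\begin{prp}\label{weights}
There are constants $\eta_j$ such that, after adding $k\sum\eta_je_j^{k-1}$ to the last class in (\ref{gens}), each tautological class of level $k$ lies in $H^{*,k}$.
\end{prp}
\begin{prf}
We follow \cite{Sh}. Attach to $\Sigma^\circ$ the classifying space $B(\C^*)^m$, using the map on the boundary circle defined by $(\lambda_1,\dots,\lambda_m)$. A triangulation and the bar construction make the result $\Gamma$ a simplicial variety. The flat bundle and the sum of the $L_j$, each twisted by a universal line bundle, glue to an algebraic bundle on $M\times\Gamma$. So $\sum w_a^k$ comes from a class of type $(k,k)$ in $H^*(M)\otimes H^*(\Gamma)$.

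Now $H_1(\Gamma)$ has type $(0,0)$, and $H_2(\Gamma)$ is an extension of a line of type $(0,0)$ by $H_2(B(\C^*)^m)$. Adding a suitable element $(\eta_j)$ of the latter to $[\Sigma]$ gives a class in $\sF^0\cap\sW_0$. Slant product with these homology classes gives the result, and the $e_j$ are algebraic classes.
\end{prf}

From now on we use these corrected generators. To each of them, $a$, we attach a class $\hat a\in H^*(M)[u]$, where $\deg u=2$, by substituting $w^2+2uw$ for $w$. Precisely, the three types give
\begin{equation}
\hat e_j=e_j^2+2ue_j,\qquad \int_\gamma\sum_a(w_a^2+2uw_a)^k,\qquad
\int_\Sigma\sum_a(w_a^2+2uw_a)^k+2ku\sum_j\eta_j\hat e_j^{\,k-1}.
\label{hats}
\end{equation}
Let $R$ be the subalgebra generated by these and $u$. We shall meet it twice, once from flat connections and once from spectral data.

Extend $a\mapsto\hat a$ to formal graded-commutative polynomials in the generators, and write $[a]$ for the value of $a$ in $H^*(M)$. If $a$ has degree $j$ and total level $k$, then $\hat a$ has degree $j+2k$ and
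\begin{equation}
\hat a=(2u)^k[a]+\sum_{l\ge1}u^{k-l}b_l,\qquad b_l\in\sF^kH^{j+2l}(M).
\label{lead}
\end{equation}
This follows from Proposition \ref{weights} for the generators, and is preserved by products. Choose monomials $a_i$ whose values form a basis of $H^*(M)$.

\begin{prp}\label{algebra}
The $\hat a_i$ are linearly independent over $\C[u]$, so the Hilbert series of $R$ is coefficientwise at least $\sH(t^2,t)/(1-t^2)$. If equality holds, then $[a]\mapsto\hat a$ is well defined and gives an isomorphism of $\C[u]$-algebras $H^*(M)[u]\cong R$.
\end{prp}
\begin{prf}
Give $H^{j,k}$ the total degree $j+2k$. Setting $u=1$ in (\ref{lead}), $\hat a$ becomes $2^k[a]$ plus terms of higher total degree. So a non-trivial $\C[u]$-combination of the $\hat a_i$, homogeneous of degree $n$, has at $u=1$ a non-zero component of total degree at most $n$. This proves independence.

In the case of equality the $\hat a_i$ are a basis of $R$. Suppose $a$ has degree $j$ and level $k$, and $[a]=0$. Then $\hat a$ has degree $n=j+2k$, but at $u=1$ it has no component of total degree at most $n$. Hence $\hat a=0$.
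\end{prf}

\section{Cohomology of $M_\K$}
Let $Y$ be a locally compact semi-algebraic $T$-space whose fixed point set $Y^T$ has the structure of a complex algebraic variety. Write $H^*_{T,c}(Y)$ for the equivariant cohomology of its one-point compactification relative to the added point. Restriction to $Y^T$ takes values in $H_c^*(Y^T)[u]$, and we project further to obtain
$$\kappa_Y:H^n_{T,c}(Y)\rightarrow\bigoplus_{k\ge0}u^k\,H_c^{n-2k}(Y^T)/\sF^{k+1}.$$
Call $Y$ {\it good} if this is an isomorphism for all $n$. A point is good, and so is the empty set.

\begin{prp}\label{calculus}
{\rm (i)} Let $Z\subset Y$ be closed and invariant, with $Z^T$ a closed subvariety. If two of $Y,Z,Y\setminus Z$ are good, so is the third.

\noindent{\rm (ii)} Let $E\rightarrow Y$ be an equivariant oriented real vector bundle of rank $4$. Suppose that over $Y^T$ it is the sum of an algebraic line bundle $E^T$ and a complex line bundle of weight $2$. If one of $Y$, $E$ and the complement $E^\circ$ of the zero section is good, then all three are.
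\end{prp}
\begin{prf}
Morphisms of mixed Hodge structures are strict for $\sF$, so the target of $\kappa$ has a long exact sequence, as does the source. Then (i) is the five lemma.

For (ii), the Thom isomorphisms identify $\kappa_E$ with the map
$$H^{n-4}_{T,c}(Y)\rightarrow\bigoplus_{k\ge1}u^k\,H_c^{n-2-2k}(Y^T)/\sF^{k}$$
given by restriction followed by multiplication by the Euler class $2u+c$ of the second line bundle. Since $c$ preserves $\sF$, this multiplication is defined on the target of $\kappa_Y$. It is an isomorphism, because $2u$ takes the $k$th summand there isomorphically to the $(k+1)$st here, while $c$ takes it to the $k$th. So $\kappa_E$ is bijective in degree $n$ exactly when $\kappa_Y$ is bijective in degree $n-4$.

By (i) it only remains to deduce that $Y$ is good when $E^\circ$ is. This follows by induction on $n$, applying the five lemma to
$$H^n_{T,c}(E^\circ)\rightarrow H^n_{T,c}(E)\rightarrow H^n_{T,c}(Y)\rightarrow H^{n+1}_{T,c}(E^\circ)\rightarrow H^{n+1}_{T,c}(E).$$
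\end{prf}

In particular factors of $\K$ or $\K^*$, with the conjugation action, may be inserted or removed at will.

\begin{prp}\label{good}
$M_\K$ is good.
\end{prp}
\begin{prf}
The map $X_\K\rightarrow M_\K$ is a tower of principal $\K^*$-bundles, each of the form $E^\circ\rightarrow Y$ above, so it is enough to treat $X_\K$. All the changes of variable below use sums, products and inverses of quaternions and real constants. They are therefore equivariant, and algebraic on the fixed points, which are the complex solutions.

Let $U$ be the group of upper triangular unipotent quaternionic matrices. A {\it system} in variables $z_1,\dots,z_r\in\K^*$ is a sequence $n_1,\dots,n_l$ of monomial matrices whose non-zero entries are, up to sign, words in the $z_a^{\pm1}$. We require that each $z_a$ and each $z_a^{-1}$ occurs exactly once in the whole sequence. Define
$$Y(n_1,\dots,n_l)=\{(z,\mu,v)\in(\K^*)^{r+1}\times U^{l+1}:\ v_0n_1v_1\cdots n_lv_l=\Lambda_\mu\}.$$
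We show that all these sets are good, and then cut $X_\K$ into them.
\vskip .25cm
Suppose $l=1$. By uniqueness in the Bruhat decomposition the equation says that $n_1=\Lambda_\mu$, and determines $v_1$ from $v_0$. We may assume $n_1$ is diagonal. Its first entry defines $\mu$ and the others give $m-1$ equations for $z$. Form a graph on $\{1,\dots,m\}$ with one edge for each variable, joining the entries in which $z_a$ and $z_a^{-1}$ occur.

If a component $J$ does not contain $1$, then multiplying absolute values gives $\prod_{j\in J}\lambda_j=1$, so $Y$ is empty. Otherwise take a spanning tree with root $1$. The variable on the edge from $j$ towards the root occurs once in the $j$th equation, and we can solve for these variables in turn, starting at the leaves. So $Y\cong U\times(\K^*)^{r-m+1}$, which is good.
\vskip .25cm
Now consider consecutive terms $nvn'$, where the permutation of $n'$ is the transposition $(i,i+1)$ and that of $n$ is $\tau$. In rows and columns $i,i+1$ put
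$$\varepsilon^+(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
\varepsilon^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\rho(z)=\begin{pmatrix}0&z\\-z^{-1}&0\end{pmatrix}.$$
Write $v=\varepsilon^+(z)v'$, where $v'$ has zero $(i,i+1)$ entry. Then $n'^{-1}v'n'\in U$ can be absorbed in the next variable, leaving $v'$ free. If $\tau(i)<\tau(i+1)$, then $n\varepsilon^+(z)n^{-1}\in U$ can be absorbed in the previous variable, and
\begin{equation}
Y(\dots,n,n',\dots)\cong U\times Y(\dots,nn',\dots).
\label{merge}
\end{equation}
This also holds when $n'$ is diagonal.

If $\tau(i)>\tau(i+1)$, the closed subset $z=0$ is the product of $Y(\dots,nn',\dots)$ with a power of $\K$. On its complement $\varepsilon^+(z)=\varepsilon^-(z^{-1})\rho(z)\varepsilon^-(z^{-1})$, and the outer factors pass through $n$ and $n'$ into $U$. The complement is thus a power of $\K$ times $Y(\dots,n\rho(z)n',\dots)$. This is again defined by a system, with the extra variable $z$.

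Using (\ref{merge}) and reduced words, we can first arrange that the permutations of $n_2,\dots,n_l$ are adjacent transpositions. Combining $n_1$ and $n_2$ as above preserves this condition and reduces $l$. By induction every $Y(n_1,\dots,n_l)$ is good.
\vskip .25cm
Finally, for $\vert\mu\vert=1$ the map $v\mapsto v\Lambda_\mu v^{-1}$ is a bijection from $U$ to $\Lambda_\mu U$. Indeed $\lambda_2,\dots,\lambda_m$ are real, so its inverse is found by dividing successively by differences of diagonal entries. Conjugation therefore identifies $U\times X_\K$ with the set of solutions of $\prod[A_i,B_i]\,v=\Lambda_\mu$ with $v\in U$.

Stratify this set by the Bruhat cells of the $A_i,B_i$. After multiplying a stratum by a power of $\K$, we can write each pair as $A=ana'$, $B=bn'b'$. Here $a,a',b,b'\in U$, and $n,n'$ are monomial with independent variables as entries. Then
$$[A,B]=a\,n\,(a'b)\,n'\,(b'a'^{-1})\,n^{-1}\,(a^{-1}b'^{-1})\,n'^{-1}\,b^{-1}.$$
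The first four elements of $U$ here are coordinates on $U^4$. The last, $b^{-1}$, is absorbed in the first element of the next commutator, or in $v$. We obtain $Y(n_1,n_1',n_1^{-1},n_1'^{-1},\dots)$, and Proposition \ref{calculus} completes the proof.
\end{prf}

\begin{thm}\label{main}
Restriction to the fixed points is an isomorphism $H^*_T(M_\K)\cong R\subset H^*(M)[u]$. Moreover
\begin{itemize}
\item
the substitution (\ref{hats}) induces a ring isomorphism $H^*(M)\cong H^*(M_\K)$ taking $H^{j,k}$ into degree $j+2k$, and so $P_t(M_\K)=\sH(t^2,t)$;
\item
a class $x\in H^j(M)$ lies in $\sW_{2k}$ if and only if some class in $H_T^{j+2k}(M_\K)$ restricts to $xu^k$ plus lower powers of $u$.
\end{itemize}
\end{thm}
\begin{prf}
By Proposition \ref{good}, $H^*_{T,c}(M_\K)$ injects into $H_c^*(M)[u]$, so it is free over $\C[u]$ and its quotient by $u$ is $H_c^*(M_\K)$. Counting dimensions in the target of $\kappa$, this quotient has Poincar\'e polynomial $\sum\dim\Gr_{\sF}^kH_c^j(M)\,t^{j+2k}$. Poincar\'e duality replaces $(j,k)$ by $(4h-j,2h-k)$ on $M$, and $n$ by $8h-n$ on $M_\K$. Hence $P_t(M_\K)=\sH(t^2,t)$.

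In particular $M_\K$ and its fixed point set have the same total Betti number. By the localization theorem $H_T^*(M_\K)$ is free, injects into $H^*(M)[u]$, and has Hilbert series $\sH(t^2,t)/(1-t^2)$.
\vskip .25cm
We next show that the image contains $R$. On $M_\K\times\Sigma^\circ$ there is a universal quaternionic bundle, with $T$ acting by left multiplication on $\K^m$. As a complex bundle its equivariant Chern roots come in pairs $\pm y_a$, which restrict on $M$ to $\pm(w_a+u)$. So
\begin{equation}
\xi_k=\sum_a(y_a^2-u^2)^k
\label{xi}
\end{equation}
restricts to $\sum(w_a^2+2uw_a)^k$. Integrating over $\gamma$ gives the second class in (\ref{hats}). The class $-c_2-u^2$ of the $j$th quaternionic line at the boundary gives $\hat e_j$.

To integrate over $\Sigma$ we need a path from $1$ to $\mu$ in $Sp(1)$. Let $\tilde M$ be the space of points of $M_\K$ together with such a path. The bundle extends over $\tilde M\times\Sigma$. The fibre of $\tilde M\rightarrow M_\K$ is $\Omega Sp(1)$, whose cohomology is the polynomial ring on $\alpha=\int_\Sigma\xi_1$. By the Leray-Hirsch theorem we can write $\int_\Sigma\xi_k=\sum b_r\alpha^r$ with $b_r\in H_T^*(M_\K)$.

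The loops of degree $d$ in $T\subset Sp(1)$ give fixed copies of $M$ in $\tilde M$, on which $\mathbb W$ is modified along $L_1$. By (\ref{hecke}), the restriction of $\int_\Sigma\xi_k$ to these is independent of $d$ for $k\ge2$, while that of $\alpha$ changes by $2du$. Taking the highest power of $d$ shows that $b_r$ restricts to zero for $r>0$. So $b_0$ restricts to $\int_\Sigma\sum(w_a^2+2uw_a)^k$, as required.
\vskip .25cm
Proposition \ref{algebra} now shows that the image equals $R$, and that $R\cong H^*(M)[u]$. Dividing by $u$ gives the first assertion. For the second, let $k_i$ be the level of $a_i$. The basis $u^l\hat a_i$ of $R$ has the linearly independent leading terms $2^{k_i}u^{l+k_i}[a_i]$. So the elements of degree at most $k$ in $u$ are spanned by those with $l+k_i\le k$, and their coefficients of $u^k$ span $\sW_{2k}$.
\end{prf}

\begin{rmk}
The free eigenvalue $\mu$ corresponds to the root of the tree in Proposition \ref{good}. Over $\C$ the equation at the root follows from the others. Over $\K$ it does not: for $m=1$ it is the equation for flat $SU(2)$-connections on $\Sigma$. Imposing it is what leads to moduli spaces of rank $2$ bundles.
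\end{rmk}

\section{Spectral data for singular curves}
Let $\cB$ be the affine space of polynomials $p(x)=x^m+p_1x^{m-1}+\dots+p_m$, with $p_i\in H^0(\Sigma,K(o)^i)$, whose roots at $o$ are the $\nu_j$. It has dimension $h$, and each curve $S=\{p=0\}$ has arithmetic genus $h$. The general one is smooth, by Bertini's theorem. Every one is integral, for the first coefficient of a proper factor of $p$ would be a differential with a single non-zero residue. We write $f$ for the projection to $\cB$ of any of the spaces below.

By \cite{BNR}, the Higgs bundle model of $M$ is the relative compactified Jacobian. Let $S^{[n]}\rightarrow\cB$ be the relative Hilbert scheme of $n$ points. Let $I_k$ be the intermediate extension of the local system $\Lambda^kH^1(S)$ from the locus of smooth curves, where we place it in degree zero. The theorem of \cite{MY},\cite{MiS} says that for a family of integral locally planar curves, if these total spaces are smooth, then
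\begin{equation}
Rf_*\C_M\cong\bigoplus_kI_k[-k],\qquad Rf_*\C_{S^{[n]}}\cong\bigoplus_{k+a+b=n}I_k[-k-2b],
\label{mac}
\end{equation}
with $k,a,b\ge0$.

Following \cite{HS}, let $\cN$ be the stack of rank $2m$ symplectic bundles $(V,\omega)$ with a symmetric Higgs field $\Phi:V\rightarrow V\otimes K(o)$ whose Pfaffian polynomial $p$ lies in $\cB$. No stability is imposed. Since $p(\Phi)=0$, the residue has two-dimensional symplectic eigenspaces $V_j$. By the proof of Proposition 1 in \cite{HS}, the fibre of $\cN$ over a smooth curve $S$ is the stack of rank $2$ bundles $E$ on $S$ with fixed determinant.

For any $S$, the generic fibre of $V$ is a two-dimensional vector space over the function field $\C(S)$, and $\omega$ is the trace of a skew form on it. Hence every proper non-zero invariant subbundle $W$ is Lagrangian, with characteristic polynomial $p$.

Given $(W,\phi)$ of degree $d$, the ways of extending it to $(V,\omega,\Phi)$ are governed by the complex
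$$S^2W\rightarrow\Lambda^2W\otimes K(o),\qquad b\mapsto\phi b-b\phi^T.$$
This map is surjective wherever $\phi$ has distinct eigenvalues. The second hypercohomology therefore vanishes, {\it whatever the singularities of $S$}. So the stack $\cE^d$ of points of $\cN$ with an invariant Lagrangian of degree $d$ is a vector bundle stack over the stack $M\times B\C^*$ of pairs $(W,\phi)$. Its fibres are contractible, and by Riemann-Roch they have dimension $h-1-2d$. Thus
\begin{equation}
\dim\cE^d=3h-2-2d.
\label{dimE}
\end{equation}

We produce such subbundles from sections. Take a line bundle $A$ on $\Sigma$ and put $\chi=m(\deg A+1-g)$. Let $\cZ$ be the stack of points of $\cN$ with a non-zero section $s$ of $V\otimes A$.

\begin{prp}\label{smooth}
$\cN$, $\cZ$ and $S^{[n]}$ are smooth, of dimensions $4h-3$, $4h-3+2\chi$ and $h+n$.
\end{prp}
\begin{prf}
The trace of $\Phi$ splits off as a factor $H^0(\Sigma,K)$. Let $\lie m$ be the bundle of trace-free symmetric endomorphisms, and let $\lie m'\subset\lie m\otimes K(o)$ consist of the sections whose residue is tangent to the orbit of the residue of $\Phi$. The remaining deformations of a point of $\cZ$ are governed by
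$$\lie{sp}(V)\rightarrow\lie m'\oplus(V\otimes A),\qquad \xi\mapsto([\xi,\Phi],\xi s).$$
By Serre duality, the dual of the obstruction space consists of global sections $\zeta$ of $\lie m'^*\otimes K\subset\lie m$ and $\psi$ of $V\otimes A^*\otimes K$ such that $\tr([\xi,\Phi]\zeta)+\omega(\xi s,\psi)=0$ for all local $\xi$.

At the generic point the $\xi$ commuting with $\Phi$ form $\lie{sl}(2,\C(S))$, and the vectors $\xi s$ fill $V$. So $\psi=0$. Then $\zeta$ is symmetric and commutes with $\Phi$, so it is a scalar in $\C(S)$. Its characteristic polynomial on $V$ has constant coefficients, so $\zeta$ is constant, and being trace-free it is zero.

Omitting $s$ deals with $\cN$. The scheme $S^{[n]}$ parametrizes rank one torsion-free sheaves with a section whose cokernel has length $n$ \cite[Appendix B]{PT}, that is, triples $(W,\phi,s)$. The same argument applies with the trace-free part of $\End W$ in place of $\lie m$, and $\End W$ in place of $\lie{sp}(V)$. The dimensions follow from Riemann-Roch.
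\end{prf}

We shall use weights in the sense of mixed Hodge modules \cite{Sa}. In any bounded range of degrees our stacks can be replaced by open quotient stacks of finite type, and these by the usual smooth varieties approximating them.

\begin{prp}\label{support}
$\displaystyle Rf_*\C_{\cN}\cong\bigoplus_{n\ge0}Rf_*\C_{S^{[n]}}[-2n]\cong\bigoplus_{k,a,b\ge0}I_k[-3k-2a-4b]$.
\end{prp}
\begin{prf}
The sections $s,\Phi s,\dots,\Phi^{m-1}s$ generate a subsheaf $W'\subset V$, the direct image of ${\mathcal O}_S$ twisted by $A^*$. Let $W$ be its saturation and let $\cZ_n$ be the locus where $W/W'$ has length $n$. Then $\deg W=n+1-h-\chi$, and $\cZ_n$ is a vector bundle stack over $S^{[n]}$ with fibres of dimension $h-1-2\deg W$. It is therefore smooth of codimension $n$.

The relative Quot scheme of quotients of $V/W'$ with kernel of length $n$ is proper over $\cZ$, with image $\cZ_{\ge n}$. So $\cZ_{\le n}$ is open. Over this open set the Quot scheme is $\cZ_n$, and its projection is injective and unramified, because there are no non-zero maps from $W/W'$ to $V/W$. Thus $\cZ_n$ is a closed substack of $\cZ_{\le n}$, and we have Gysin triangles
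$$Rf_*\C_{S^{[n]}}(-n)[-2n]\rightarrow Rf_*\C_{\cZ_{\le n}}\rightarrow Rf_*\C_{\cZ_{\le n-1}}\rightarrow.$$
The first term is pure of weight zero, since $S^{[n]}$ is smooth and is proper over $\cB$. By induction so are the others, and the connecting maps on perverse cohomology vanish. Pure complexes are sums of shifted semisimple perverse sheaves, so the first isomorphism holds with $\cZ$ in place of $\cN$.
\vskip .25cm
It remains to compare the two. Let $\cN_{<d}$ be the open substack with no invariant Lagrangian of degree $d$ or more. It is of finite type, since a line subbundle of large degree generates an invariant subbundle of large degree. By (\ref{dimE}) its complement has codimension at least $h-1+2d$.

A rank one torsion-free sheaf on $S$ with a non-zero section has $h^1\le h$. Applying this to $W$ and $V/W$ gives $h^0(V\otimes A)\le2\chi+d+2h$ on $\cE^d$, for $d,\chi\ge0$. So the part of $\cZ$ over the complement of $\cN_{<d}$ has codimension at least $d-h-1$, independently of $A$.

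Now choose first $d$ and then $\deg A$ large. Over $\cN_{<d}$, $\cZ$ is the complement of the zero section in a vector bundle of rank $2\chi$. Hence $Rf_*\C_{\cN}$ and $Rf_*\C_{\cZ}$ agree in any prescribed range of degrees. The second isomorphism follows from (\ref{mac}).
\end{prf}

\begin{rmks}

\noindent 1. For a single smooth curve this is the expression of the Atiyah-Bott series through symmetric products, in the spirit of \cite{BGL}.

\noindent 2. The pole was needed only to make every curve integral. The same proof applies to the holomorphic Higgs fields of \cite{HS}, for $g>1$, over the open set of integral spectral curves.
\end{rmks}

\section{Cohomology of $N$}
Let $\cN_1\rightarrow\cN$ be the $\CP^1$-bundle of lines $\ell_1\subset V_1$, and put $u=c_1(\ell_1)$. For each integer $d$ there is a map over $\cB$
$$\iota_d:M\times B\C^*\rightarrow\cN_1,\qquad (W,\phi)\mapsto(W\oplus W^*,\phi\oplus\phi^T),$$
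where $W$ is taken of degree $d$ and $\ell_1$ is its first eigenspace. The class $u$ pulls back to the generator of $H^*(B\C^*)$.

Define $\xi_k$ by (\ref{xi}), using now the Chern roots of the universal bundle $V$, and put $\alpha=\int_\Sigma\xi_1$. The other K\"unneth components of the $\xi_k$, together with the classes $-c_2(V_j)-u^2$, provide lifts of the generators (\ref{hats}). By (\ref{hecke}) each monomial $a$ thus gives a class $\tilde a\in H^*(\cN_1)$, and for all $d$
\begin{equation}
\iota_d^*\tilde a=\hat a,\qquad \iota_d^*\alpha=\iota_0^*\alpha+2du.
\label{restrict}
\end{equation}

For any space over $\cB$ we index the perverse filtration so that a summand $I_k[-r]$ of $Rf_*\C$ contributes to $\Gr^{\sP}_r$. Thus $\Gr_k^{\sP}H^j(M)=H^{j-k}(\cB,I_k)$.

\begin{prp}\label{PW}
$\sP_kH^*(M)=\sW_{2k}H^*(M)$.
\end{prp}
\begin{prf}
Consider first a smooth curve $S$. By \cite{AB} the fibre of $\cN_1$ has cohomology $\Lambda^*H^1(S)\otimes\C[\beta,u]$. Here $H^1(S)$ lies in degree $3$ and $\beta$ in degree $2$, and they are the K\"unneth components of $c_1(E)^2/4-c_2(E)$. Under $\iota_d$ this class becomes
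$$(u+\delta+d[{\rm pt}])^2=u^2+2u\delta+2(du-\theta)[{\rm pt}],$$
where $\delta\in H^1({\rm Jac}\,S)\otimes H^1(S)$ is the Poincar\'e class and $\theta$ the polarization.

By Proposition \ref{support} and (\ref{mac}), the direct images from $\cN_1$ and from $M\times B\C^*$ are both sums of shifts of the $I_k$. A morphism between intermediate extensions is determined on a dense open set. So we have computed the map which $\iota_d^*$ induces on the graded spaces of the perverse filtrations. For $y\in H^*(\cB,I_k)$ it is
\begin{equation}
y\,\beta^cu^b\mapsto 2^{k+c}u^{k+b}(du-\theta)^c\,y,
\label{symbol}
\end{equation}
both sides having perversity $3k+2c+2b$.

Now let $a$ be a monomial of level $l$ with $[a]\ne0$, and let $r$ be least such that $\tilde a\in\sP_r$. By (\ref{restrict}), the class of $\tilde a$ in $\Gr_r^{\sP}$ has an image under (\ref{symbol}) which is independent of $d$. Taking the highest power of $d$, we see that this class does not involve $\beta$. It is therefore a non-zero sum of terms $y_ku^b$ with $3k+2b=r$, and its image is $\sum2^ky_ku^{k+b}$.

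But $\hat a$ has degree $l$ in $u$. So $k+b\le l$ for each non-zero term, and $r\le3l$. Hence $\hat a\in\sP_{3l}$, and its coefficient of $u^l$, which is $2^l[a]$, lies in $\sP_lH^*(M)$.

This proves $\sW_{2l}\subset\sP_l$. The dimensions of the graded pieces of both filtrations are symmetric about $l=h$: for $\sW$ by Section \ref{taut}, and for $\sP$ because $I_k\cong I_{2h-k}$. So $\sum_{l\le2h}\dim\sW_{2l}=\sum_{l\le 2h}\dim\sP_l$, and the inclusions are equalities.
\end{prf}

\begin{prp}\label{stack}
$H^*(\cN_1)\cong R[\alpha]\cong H_T^*(M_\K)[\alpha]$. In particular it is generated by $u$, $\alpha$ and the classes $\tilde a$.
\end{prp}
\begin{prf}
By Propositions \ref{support} and \ref{PW},
\begin{equation}
P_t(\cN)=\frac{\sH(t^2,t)}{(1-t^2)(1-t^4)},
\label{series}
\end{equation}
and so $P_t(\cN_1)=\sH(t^2,t)/(1-t^2)^2$. The classes $\tilde a_iu^b\alpha^c$ are linearly independent: apply $\iota_d^*$, take the highest power of $d$ and use Proposition \ref{algebra}. By counting they form a basis. The maps $\iota_d^*$ are therefore jointly injective, and (\ref{restrict}) identifies the ring.
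\end{prf}

We can now impose stability. Let $\cN_{\rm par}\rightarrow\cN$ be the $(\CP^1)^m$-bundle of lines $\ell_j\subset V_j$. Give $\ell_j$ the parabolic weight $\sigma_j$ and $V_j/\ell_j$ the weight $-\sigma_j$. An invariant Lagrangian $W$ of degree $d$, with $J=\{j:\ell_j\subset W\}$, has parabolic degree
\begin{equation}
d+\sum_{j\in J}\sigma_j-\sum_{j\notin J}\sigma_j,
\label{pardeg}
\end{equation}
which is never zero. A point is stable if this is negative for all $W$, and its automorphisms are then $\pm1$.

The nonabelian Hodge correspondence identifies the moduli space of stable points with $N$. This is the correspondence of \cite{Si},\cite{BB} for $GL(2m,\C)$ restricted to the real form, as in \cite{BGM}. A residue eigenvalue $\nu_j$ with weight $\pm\sigma_j$ gives the holonomy eigenvalues $\lambda_je^{\mp2\pi i\sigma_j}$.

For each $J\subset\{1,\dots,m\}$ let $d_J$ be the least integer $d$ which makes (\ref{pardeg}) positive, and put $c_J=h-1+2d_J+\vert J\vert$.

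\begin{thm}\label{betti}
The ring $H^*(N)$ is generated by the classes $c_1(\ell_j)$ and the K\"unneth components of the Chern classes of the universal bundle. Its Poincar\'e polynomial is
$$P_t(N)=\frac{(1+t^2)^m\,\sH(t^2,t)-\sH(1,t)\sum_J t^{2c_J}}{(1-t^2)(1-t^4)}.$$
\end{thm}
\begin{prf}
If $W$ and $W'$ both have positive parabolic degree, there is no non-zero map of parabolic Higgs bundles $W'\rightarrow V/W$. Such a map would be generically an isomorphism, since $S$ is integral, and $V/W$ has negative parabolic degree. So an unstable point has a unique destabilizing $W$, and taking $W'=W$ shows that it has no infinitesimal deformations.

The Harder-Narasimhan strata are thus indexed by the pairs $(J,d)$ with $d\ge d_J$. Each is a bundle over $\cE^d$ with fibre $\C^{m-\vert J\vert}$, the choice of the lines not in $W$. It is smooth, has the cohomology of $M\times B\C^*$, and by (\ref{dimE}) has codimension $h-1+2d+\vert J\vert$.

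At a split point $W\oplus W^*$, the scalar automorphisms of $W$ act on the normal space with weight $-2$. So the Euler class is not a zero divisor and, as in \cite{AB}, the Gysin sequences split. Hence $H^*(\cN_{\rm par})\rightarrow H^*(N)$ is surjective. Proposition \ref{stack} then gives the generators, since $c_2(V_j)=-c_1(\ell_j)^2$. Also
$$P_t(N)=(1+t^2)^mP_t(\cN)-\frac{P_t(M)}{1-t^2}\sum_J\sum_{d\ge d_J}t^{2(h-1+2d+\vert J\vert)},$$
and the formula follows from (\ref{series}) and $P_t(M)=\sH(1,t)$.
\end{prf}

\begin{rmks}

\noindent 1. It is not obvious that the right-hand side is a polynomial, and this provides a check. For $g=1,m=2$ we have $h=2$, and $M$ is the quotient by a group of order four of the product of $(\C^*)^2$ and a cubic surface $x^2+y^2+z^2-xyz={\rm const}$. One finds $\sH(q,t)=(1+qt)^2(1+qt^2+q^2t^2)$ and $\sum t^{2c_J}=t^4(1+t^2)^2$. So for $SL(2,\K)=Spin(5,1)$ on the punctured torus,
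$$P_t(N)=(1+t^2)^2(1+t^2+2t^3+2t^4+t^6).$$

\noindent 2. Since $\sigma_j<1/2$ we have $c_J\ge h$. Hence $N$ is connected, and in degrees below $2h$ its cohomology ring is that of $\cN_{\rm par}$. By Proposition \ref{stack} and Theorem \ref{main} this is
$$H^*(M)[\alpha,u_1,\dots,u_m]/(u_j^2-u_1^2-e_j),$$
with $H^{j,k}$ placed in degree $j+2k$ and $\alpha,u_j$ in degree $2$.
\end{rmks}

\section{Comments}

\noindent 1. Hausel, Letellier and Rodriguez-Villegas \cite{HLR} conjectured a closed formula for $\sH(q,t)$ in terms of Macdonald polynomials. They proved it for $t=-1$, and Mellit \cite{Me2} proved it for $q=1$. We have not evaluated $\sH(t^2,t)$ in closed form, and to that extent our Betti numbers are not explicit. What the two theorems show is that the case $q=t^2$ of the conjecture is a statement about the ordinary Betti numbers of a real manifold.

\noindent 2. The ring $R$ suggests a reason for the equality of the two filtrations. In the character variety, weight $2k$ comes from $k$ factors $\C^*$, which become $\K^*$. In the integrable system, perversity $k$ comes from $k$ circles in the Jacobian, and nonabelianization turns each $U(1)$ into $SU(2)$. Both filtrations count the circles which become $3$-spheres.

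\noindent 3. The puncture is essential to our arguments. On a closed surface the moduli space for $SL(m,\K)$ is singular and non-reduced spectral curves occur, and we make no claim about its cohomology. Nor have we treated the groups $SO(2m,\K)$ and $Sp(m,m)$ of \cite{HS}. In both of them the centralizer of the corresponding circle is $U(m,m)$, and one may ask whether their cohomology is related in a similar way to the perverse filtration for that group.

\begin{thebibliography}{99}
\bibitem{AB} M.F. Atiyah \& R. Bott, The Yang-Mills equations over Riemann surfaces, {\it Phil. Trans. Roy. Soc. London A} {\bf 308} (1983).
\bibitem{BNR} A. Beauville, M.S. Narasimhan \& S. Ramanan, Spectral curves and the generalised theta divisor, {\it J. Reine Angew. Math.} {\bf 398} (1989).
\bibitem{BGL} E. Bifet, F. Ghione \& M. Letizia, On the Abel-Jacobi map for divisors of higher rank on a curve, {\it Math. Ann.} {\bf 299} (1994).
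\bibitem{BB} O. Biquard \& P. Boalch, Wild non-abelian Hodge theory on curves, {\it Compos. Math.} {\bf 140} (2004).
\bibitem{BGM} O. Biquard, O. Garc\'ia-Prada \& I. Mundet i Riera, Parabolic Higgs bundles and representations of the fundamental group of a punctured surface into a real group, {\it Adv. Math.} {\bf 372} (2020).
\bibitem{dCHM} M.A. de Cataldo, T. Hausel \& L. Migliorini, Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$, {\it Ann. of Math.} {\bf 175} (2012).
\bibitem{CMNO} T.-H. Chen, M. Macerato, D. Nadler \& J. O'Brien, Quaternionic Satake equivalence, arXiv:2207.04078.
\bibitem{Fr} A. Fr\"uh, The singular Hitchin fibration, cameral data, and representation theory, arXiv:2602.00274.
\bibitem{GO} O. Garc\'ia-Prada \& A. Oliveira, Higgs bundles for the non-compact dual of the unitary group, {\it Illinois J. Math.} {\bf 55} (2011).
\bibitem{Go} W. Goldman, The symplectic nature of fundamental groups of surfaces, {\it Adv. Math.} {\bf 54} (1984).
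\bibitem{GK} A. Goncharov \& M. Kontsevich, Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties, arXiv:2108.04168.
\bibitem{HM} T. Hameister \& B. Morrissey, The Hitchin fibration for symmetric pairs, arXiv:2407.00961.
\bibitem{HLR} T. Hausel, E. Letellier \& F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, {\it Duke Math. J.} {\bf 160} (2011).
\bibitem{HMMS} T. Hausel, A. Mellit, A. Minets \& O. Schiffmann, $P=W$ via ${\mathcal H}_2$, arXiv:2209.05429.
\bibitem{HHP} J.-C. Hausmann, T. Holm \& V. Puppe, Conjugation spaces, {\it Algebr. Geom. Topol.} {\bf 5} (2005).
\bibitem{HS} N. Hitchin \& L.P. Schaposnik, Nonabelianization of Higgs bundles, {\it J. Differential Geom.} {\bf 97} (2014).
\bibitem{LL} J.C. Lee \& S. Lee, Generators for the cohomology of the moduli space of irregular parabolic Higgs bundles, arXiv:2402.05380.
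\bibitem{Mar} E. Markman, Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces, {\it J. Reine Angew. Math.} {\bf 544} (2002).
\bibitem{MS} D. Maulik \& J. Shen, The $P=W$ conjecture for $GL_n$, {\it Ann. of Math.} {\bf 200} (2024).
\bibitem{MSY} D. Maulik, J. Shen \& Q. Yin, Perverse filtrations and Fourier transforms, {\it Acta Math.} {\bf 234} (2025).
\bibitem{MY} D. Maulik \& Z. Yun, Macdonald formula for curves with planar singularities, {\it J. Reine Angew. Math.} {\bf 694} (2014).
\bibitem{Me} A. Mellit, Cell decompositions of character varieties, arXiv:1905.10685.
\bibitem{Me2} A. Mellit, Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers, {\it Ann. of Math.} {\bf 192} (2020).
\bibitem{MiS} L. Migliorini \& V. Shende, A support theorem for Hilbert schemes of planar curves, {\it J. Eur. Math. Soc.} {\bf 15} (2013).
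\bibitem{PT} R. Pandharipande \& R.P. Thomas, Stable pairs and BPS invariants, {\it J. Amer. Math. Soc.} {\bf 23} (2010).
\bibitem{Sa} M. Saito, Mixed Hodge modules, {\it Publ. RIMS} {\bf 26} (1990).
\bibitem{Sh} V. Shende, The weights of the tautological classes of character varieties, {\it Int. Math. Res. Not.} (2017).
\bibitem{Si} C. Simpson, Harmonic bundles on noncompact curves, {\it J. Amer. Math. Soc.} {\bf 3} (1990).
\bibitem{Su} T. Su, The $P=W$ conjecture for reductive groups, arXiv:2611.39492.
\end{thebibliography}

\end{document}
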